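\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\lExt}{\mathcal{E}xt}
\newcommand{\lEnd}{\mathcal{E}nd}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\RH}{\operatorname{H}}
\newcommand{\Hreg}{\operatorname{H_{reg}}}
\newcommand{\Hsc}{\operatorname{H_{sc}}}

\title{On the existence of integration maps for motivic Hall algebras}
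\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Bridgeland's Poisson integration maps from smooth Calabi-Yau
threefolds to all their flat projective degenerations, with no restriction on
the singularities, and to all Calabi-Yau threefolds with compound Du Val
singularities. Conversely, a smooth projective variety of dimension at least two
has a non-degenerate integration map only if it is a threefold with trivial
canonical bundle. We also find all projective varieties, singular or not, on
which the unweighted Euler characteristic defines an integration map.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which projective schemes have an integration map on their Hall
algebra of coherent sheaves. Such a map is what turns identities between stacks
of sheaves into wall-crossing formulae for numerical invariants.

The first examples are due to Reineke \cite{Re}, and depend on the vanishing of
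$\Ext^2$. Joyce \cite[\S6.6]{Jo} saw that, at the level of Euler
characteristics, Serre duality on a Calabi-Yau threefold serves the same
purpose, and Joyce and Song \cite{JS} showed how to include Behrend weights.
Bridgeland \cite[Theorems 5.2 and 5.3]{Br} obtained from this a pair of Poisson
homomorphisms from the semi-classical Hall algebra of a smooth Calabi-Yau
threefold to the functions on a torus.

That theorem has since been refined in several ways. Toda \cite{To} extended it
to hearts of t-structures. The foundations for the motivic version proposed by
Kontsevich and Soibelman \cite{KS} were supplied by L\^e \cite{Le}, Joyce and
Upmeier \cite{JU} and Bu \cite{Bu}, among others, and Kinjo, Park and Safronov
\cite{KPS} gave a cohomological version. These results apply to sheaves through
Serre duality in dimension three, which fails for general coherent sheaves on a
singular threefold. Indeed the skyscraper sheaf of a singular point has
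self-extensions in every degree, so that not even the Euler form is defined. The
usual treatment of a singular fibre, as in \cite{LW}, restricts both the
singularities and the sheaves.

Our main result is that smoothness can nonetheless be dropped. Both of
Bridgeland's maps exist on the Hall algebra of \emph{all} coherent sheaves on any
flat projective limit of smooth Calabi-Yau threefolds, even a reducible or
non-reduced one (Theorem \ref{limit}). They also exist for every Calabi-Yau
threefold with compound Du Val singularities, whether smoothable or not (Theorem
\ref{cdv}). New weight functions are needed: the unweighted Euler characteristic
works on a singular variety only if it is a curve with double points (Theorem
\ref{naive}).

The hypotheses on the dimension and the canonical bundle, by contrast, cannot be
weakened (Theorem \ref{converse}). This remains so if one allows arbitrary
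weights and an arbitrary Poisson domain of finite rank as target. Even a
non-trivial torsion canonical bundle is ruled out.

The weights are built using Verdier's specialization of constructible functions
\cite{Ve}. The proof that they satisfy the necessary identities adapts the proof
of \cite[Theorem 5.11]{JS}. It is a numerical counterpart of the fact that nearby
cycles commute with hyperbolic localization \cite{Ri,Bu}. The use of relative
Quot schemes along a crepant contraction is close in spirit to \cite{BS,Ca}.

We do not know whether integration maps which are non-zero on line bundles exist
for every Gorenstein threefold with trivial dualizing sheaf. Nor do we lift our
maps to the quantum torus.

\section{Semi-classical Hall algebras}

In this section we check that the construction of the semi-classical Hall algebra
in \cite{Br} does not require smoothness. We work over $\C$, and varieties are
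integral. We write $\hom$ and $\ext^i$ for dimensions, and $\int_X\phi$ for the
Euler characteristic of $X$ weighted by a constructible function $\phi$ with
values in an abelian group.

\subsection{Modules and charts}\label{charts}

Let $\R$ be a coherent sheaf of associative unital algebras on $\PP^N$. By a
module we mean a coherent right $\R$-module, and $\M$ is the stack of flat
families of modules. The main example is $\R=\OO_M$ for a closed subscheme
$M\subset\PP^N$. Non-commutative algebras are needed only for Theorem \ref{cdv}.

Fix an integer $m$. For a vector space $V$, let $Q(V)$ parameterise modules $G$
that are $m$-regular as sheaves on $\PP^N$, together with an isomorphism
$V\to H^0(G(m))$. This scheme is open in the Quot scheme of module quotients of
$V\otimes\R(-m)$, and is a $\operatorname{GL}(V)$-torsor over an open substack of
$\M$. These substacks cover $\M$ as $m$ and $V$ vary.

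Take $E\in Q(V_1)$ and $F\in Q(V_2)$, and let $\Omega_F$ be the kernel of
$V_2\otimes\R(-m)\to F$. Since $H^1(E(m))=0$ there is an exact sequence
\begin{equation}\label{four}
0\to\Hom(F,E)\to\Hom(V_2,V_1)\to\Hom(\Omega_F,E)\to\Ext^1(F,E)\to0 .
\end{equation}
Pushing out along $\phi\colon\Omega_F\to E$ gives an extension $G_\phi$ of $F$ by
$E$, together with a lift of $V_2$ to $H^0(G_\phi(m))$, and hence a point of
$Q(V_1\oplus V_2)$. Every extension with such a lift comes from a unique $\phi$.
The lifts for a given extension form a torsor for $\Hom(V_2,V_1)$.

\subsection{The Poisson bracket}

Let $\RH(\R)=K(\operatorname{St}/\M)$, with the convolution product of
\cite[\S4.2]{Br}. Let $\Hreg(\R)$ be the span over
$K(\operatorname{Var}/\C)[\LL^{-1}]$ of the classes $[X\to\M]$ with $X$ a
variety. A single module $E$ defines a class $[E]$, with $X$ a point.

\begin{lemma}
Let $a_i=[X_i\to\M]$ for $i=1,2$ be given by families $E$ and $F$ over varieties.
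There is a stratification of $X_1\times X_2$ by subvarieties $S$, over which
$\Hom(F,E)$ and $\Ext^1(F,E)$ form vector bundles, such that
\begin{equation}\label{product}
a_1*a_2=\sum_S\LL^{-\hom(F,E)}\Big([S]+(\LL-1)\,[\PP_S\Ext^1(F,E)]\Big).
\end{equation}
Here $S$ maps to $\M$ by the direct sum, and the projective bundle by the
universal extension.
\end{lemma}

\begin{proof}
Choose $m$ so that all members of both families are $m$-regular. The discussion
above applies over an affine base, where $\Hom(\Omega_F,E)$ is represented by a
linear scheme. After stratifying, the middle map of \eqref{four} is a map of
constant rank between vector bundles, with trivial kernel and cokernel bundles.
The stack of extensions over $S$ is the quotient stack of this map, which is
\[S\times[\C^{\ext^1(F,E)}/\C^{\hom(F,E)}]\]
for the trivial action. Now separate the zero section from its complement, as in
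\cite[\S7.1]{Br}.
\end{proof}

Thus $\Hreg(\R)$ is a subalgebra, and
\[\Hsc(\R)=\Hreg(\R)/(\LL-1)\Hreg(\R)\]
is commutative, with product given by direct sum. We write $\Hsc(M)$ when
$\R=\OO_M$. The commutator divided by $\LL-1$ induces a Poisson bracket on
$\Hsc(\R)$. Using a common stratification for the two products we find
\begin{equation}\label{bracket}
\begin{split}
\{a_1,a_2\}=\sum_S\Big(&\big(\hom(E,F)-\hom(F,E)\big)[S]\\
&+[\PP_S\Ext^1(F,E)]-[\PP_S\Ext^1(E,F)]\Big).
\end{split}
\end{equation}

\subsection{Weights}

For a locally constructible function $w$ on $\M$ put
\[\beta w(E,F)=\big(\hom(E,F)-\hom(F,E)\big)\,w(E\oplus F)
+\int_{\PP\Ext^1(F,E)}w-\int_{\PP\Ext^1(E,F)}w ,\]
where $w$ is evaluated on the middle term of an extension.

\begin{defn}
Let $P$ be a commutative Poisson ring. A \emph{weight} is a locally constructible
function $w\colon\M\to P$ such that $w(0)=1$ and, for all $E$ and $F$,
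\[w(E\oplus F)=w(E)\,w(F),\qquad \beta w(E,F)=\{w(E),w(F)\}.\]
\end{defn}

\begin{lemma}\label{integrate}
A weight $w$ defines a Poisson homomorphism
\[I_w\colon\Hsc(\R)\to P,\qquad [X\to\M]\mapsto\int_X w .\]
\end{lemma}

\begin{proof}
The argument of \cite[\S7.2]{Br} shows that $I_w$ is well defined; it uses only
the level sets of $w$ and general facts about Grothendieck rings. Integrate $w$
over \eqref{product} and \eqref{bracket}, first along the fibres of the
projective bundles. This gives
\[I_w(a_1*a_2)=\int_{X_1\times X_2}w(E\oplus F),\qquad
I_w\{a_1,a_2\}=\int_{X_1\times X_2}\beta w(E,F),\]
and the result follows from the definition of a weight.
\end{proof}

\section{Integration maps}

Here we state our results. Say that a Poisson domain $P$ of characteristic zero
has \emph{finite rank} if there is an $r$ such that every matrix $(\{f_i,g_j\})$
with $f_i,g_j\in P$ has rank at most $r$ over the fraction field. An
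\emph{integration map} for $M$ is a Poisson homomorphism from $\Hsc(M)$ to such a
domain.

\subsection{The smooth case}

Fix a sign $\sigma=\pm1$. A lattice $\Gamma$ with a skew form $\chi$ defines a
Poisson domain $\Z_\sigma[\Gamma]$, with basis $x^\alpha$ for $\alpha\in\Gamma$
and
\[x^\alpha x^\gamma=\sigma^{\chi(\alpha,\gamma)}x^{\alpha+\gamma},\qquad
\{x^\alpha,x^\gamma\}=\chi(\alpha,\gamma)\,x^\alpha x^\gamma .\]
By the completion of a $\Z$-graded ring we mean the ring of series
$\sum_{n\geq n_0}f_n$ with $f_n$ of degree $n$. Both $\Z_\sigma[\Gamma]$ and its
completion along any linear form on $\Gamma$ have finite rank, because the
bracket is a bilinear expression in finitely many derivations.

As in \cite{Br}, a Calabi-Yau threefold $X$ is projective, with
$K_X\cong\OO_X$ and $H^1(\OO_X)=0$. If $X$ is smooth, let
$\Gamma(X)\subset H^{\rm ev}(X,\QQ)$ be the image of topological K-theory under
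the Chern character, with the Euler form. Let $\lambda$ be the constant function
$1$ if $\sigma=1$, and the Behrend function \cite{Be} of the moduli stack if
$\sigma=-1$. In our language the known result is the following.

\begin{thm}[{\cite[Theorem 5.11]{JS}, \cite[\S5]{Br}, \cite[\S2.4]{To}}]\label{known}
Let $X$ be a smooth Calabi-Yau threefold. The function
$w(E)=\lambda(E)\,x^{\operatorname{ch}(E)}$ satisfies the identities of a weight
on $\operatorname{Coh}(X)$. The same holds on the heart of any bounded
t-structure on $D^b\operatorname{Coh}(X)$, the Behrend function being that of the
stack of complexes without negative self-extensions.
\end{thm}

\subsection{Singular Calabi-Yau threefolds}

Let $T$ be a smooth connected curve with a point $0$. Let
$\mathcal X\subset\PP^N\times T$ be closed and flat over $T$, and suppose that
$X_t$ is a smooth Calabi-Yau threefold for $t\neq0$. Nothing is assumed about the
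scheme $M=X_0$.

The monodromy on $\Gamma(X_t)$ is finite. Indeed $h^{2,0}=0$, so by the Hodge
index theorem it preserves a definite form on $H^2$, and $H^4$ is dual to $H^2$.
After a base change we can therefore identify all the $\Gamma(X_t)$ with one
lattice $\Gamma$. Let $\M\to T$ be the stack of sheaves on the fibres, and let
$I_t$ be the map on $\Hsc(X_t)$ given by Theorem \ref{known}. ``Very general''
will mean outside a countable subset of $T$.

\begin{thm}\label{limit}
There is a homomorphism of Poisson algebras
\[I\colon\Hsc(M)\longrightarrow\Z_\sigma[\Gamma]\]
with the following properties.
\begin{itemize}
\item[(a)] If $Z$ is a scheme, proper over $T$, with a smooth $T$-morphism to
$\M$, then $I[Z_0\to\M_0]=I_t[Z_t\to\M_t]$ for very general $t$.
\item[(b)] If $\M\to T$ is smooth of relative dimension $d$ at a sheaf $E$ on
$M$, then $I[E]=\sigma^d x^\alpha$, where $\alpha$ is the class of the nearby
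sheaves on $X_t$.
\end{itemize}
For a constant family, $I$ is Bridgeland's map.
\end{thm}

Part (a) applies to proper fine moduli spaces of stable sheaves. For $\sigma=-1$
it says that $I$ computes, on the singular fibre, the Donaldson-Thomas invariants
of the smooth one. Part (b) applies to all line bundles when $H^2(\OO_M)=0$.

\begin{thm}\label{cdv}
Let $M$ be a Calabi-Yau threefold with compound Du Val singularities. There is a
smooth Calabi-Yau threefold $X$, a deformation of a crepant partial resolution of
$M$, and a Poisson homomorphism from $\Hsc(M)$ to a completion of
$\Z_\sigma[\Gamma(X)]$, which takes every line bundle to a monomial
$\sigma x^\alpha$. If the singularities are isolated, or equivalently terminal,
no completion is needed.
\end{thm}

\subsection{The converse}

Call an integration map $I$ \emph{non-degenerate} if $I[E]\neq0$ whenever the
moduli stack is smooth at $E$. Both of Bridgeland's maps are non-degenerate,
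since the Behrend function is $\pm1$ at smooth points. (We do not claim this for
the maps of Theorems \ref{limit} and \ref{cdv}.)

\begin{thm}\label{converse}
A smooth projective variety $M$ has a non-degenerate integration map if and only
if either $\dim M\leq1$, or $\dim M=3$ and $K_M\cong\OO_M$.
\end{thm}

The first step of the proof combines with Theorem \ref{limit} as follows.

\begin{cor}\label{quintic}
Let $M\subset\PP^4$ be any hypersurface, possibly reducible or non-reduced. There
is an integration map that is non-zero on every $\OO_M(k)$ if and only if $M$ has
degree $5$.
\end{cor}

Finally we treat the unweighted Euler characteristic. By a class map we mean a
homomorphism $\operatorname{cl}$ from the Grothendieck group of
$\operatorname{Coh}(M)$ to a lattice $\Gamma$ with a skew form, which is constant
in connected flat families.

\begin{thm}\label{naive}
Let $M$ be a projective variety. There is a class map for which
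$E\mapsto x^{\operatorname{cl}(E)}\in\Z_{+1}[\Gamma]$ is a weight if and only if
$M$ is a point, a curve all of whose points have multiplicity at most $2$, or a
smooth threefold with trivial canonical bundle.
\end{thm}

\section{Specialization and idempotents}

This section contains the two constructions from which Theorems \ref{limit} and
\ref{cdv} will follow.

\subsection{Specialization of weights}

Let $\R$ be a coherent sheaf of algebras on $\PP^N\times T$, and let $\M\to T$ be
the stack of modules on the fibres. The charts $Q(V)$ are now schemes over $T$.
We use the specialization operator $\Psi$, whose properties (N1)--(N4) are listed
in the Appendix.

\begin{prop}\label{special}
Let $w\colon\M\to P$ be a locally constructible function whose restriction to
$\M_t$ is a weight for very general $t$. Then $w_0=\Psi w$ is a weight on $\M_0$.
\end{prop}

\begin{proof}
The zero modules form an open substack isomorphic to $T$, so $w_0(0)=1$. Fix two
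$\R_0$-modules, and choose points of $Q(V_1)$ and $Q(V_2)$ representing them. Let
$\C^*$ act on $V=V_1\oplus V_2$ with weights $1$ and $0$, and hence on $Q(V)$.
The fixed locus is $Q(V_1)\times_TQ(V_2)$.

Away from the fixed locus the action is free. For if $z\neq1$ fixes a point $G$,
then $\operatorname{diag}(z,1)$ is induced by an endomorphism of $G$. Taking
linear combinations with the identity, so is every $\operatorname{diag}(z',1)$,
and therefore $G$ is fixed.

The components of the Quot scheme have linearised ample bundles, so our fixed
point has an invariant affine open neighbourhood $U=\operatorname{Spec}A$ in
$Q(V)$. Let $U^0$ be its fixed locus, and let $w_1,w_2$ be the pullbacks of $w$
to $U^0$ from the two factors. We have $w|_{U^0}=w_1w_2$ on very general fibres.
Applying $\Psi$ and using (N1), (N3) and (N4) gives the first identity for $w_0$.

For the second we express $\beta$ in terms of proper pushforwards. The action
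grades $A$. Put
\[\bar U=\operatorname{Spec}A_0,\qquad
\bar U^+=\operatorname{Proj}A_{\geq0},\qquad
\bar U^-=\operatorname{Proj}A_{\leq0}.\]
There are projective morphisms $\pi^\pm\colon\bar U^\pm\to\bar U$ and a closed
embedding $i\colon U^0\to\bar U$. Each of $\bar U^\pm$ is the quotient of the open
set of points of $U$ with no limit in one of the two directions. By freeness these
quotient maps are $\C^*$-torsors. Any locally constructible function $u$ on $\M$
thus induces functions $u^\pm$ on $\bar U^\pm$. We claim that, for the appropriate
sign of the grading,
\begin{equation}\label{flip}
\pi^+_*u^+-\pi^-_*u^-=i_*(\beta u).
\end{equation}

Over a point outside $i(U^0)$ the fibre of $U\to\bar U$ is a single closed orbit.
It gives one point of each of $\bar U^\pm$, and both sides vanish.

Now take $y=(E,F)\in U^0$. The limit of a point of the Quot scheme is the
associated graded of the filtration generated by $V_1$, or by $V_2$, according to
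the direction \cite[Lemma 4.4.3]{HL}. So the points that flow to $y$ in the first
direction are exactly the $G_\phi$ of Section \ref{charts}. They all lie in $U$,
which is open and invariant, and $\C^*$ acts by rescaling $\phi$. The fibre of
$\pi^+$ over $y$ is therefore parameterised bijectively by $\PP\Hom(\Omega_F,E)$.
By \eqref{four} this contains a linear subspace of split extensions, whose
complement is a vector bundle over $\PP\Ext^1(F,E)$. Hence
\[\pi^+_*u^+(y)=\big(\dim V_1\dim V_2-\hom(F,E)\big)\,u(E\oplus F)
+\int_{\PP\Ext^1(F,E)}u .\]
The same formula holds for $\pi^-$ with $E$ and $F$ exchanged. Subtracting proves
\eqref{flip}.

Since \eqref{flip} is a pointwise identity it applies both to $w$ and to $w_0$.
By (N2) we have $\Psi(w^\pm)=w_0^\pm$, and so
\[i_*(\beta w_0)=\Psi\big(\pi^+_*w^+-\pi^-_*w^-\big)=i_*\Psi(\beta w).\]
On very general fibres $\beta w=\{w_1,w_2\}$. By (N1) and (N3) we conclude that
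$\beta w_0=\{\Psi w_1,\Psi w_2\}$, which is the second identity.
\end{proof}

\subsection{Idempotents}

We return to a single algebra $\R$ on $\PP^N$, and grade its Hall algebras by the
holomorphic Euler characteristic $\chi(G)$.

\begin{prop}\label{corner}
Let $e\in H^0(\R)$ be an idempotent with $e\R e=\OO_M$, and suppose that
$\bar\R=\R/\R e\R$ has support of dimension at most $1$. There is a Poisson
homomorphism $\rho^*$ from $\Hsc(M)$ to the completion of $\Hsc(\R)$. It takes
$[E]$ to the class of the scheme of quotients of
\[\tilde E=E\otimes_{\OO_M}e\R\]
by submodules annihilated by $e$. If $\bar\R$ has finite support, no completion is
needed.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the open substack of $\R$-modules $G$ that are generated by
$Ge$. This condition is preserved by quotients and extensions. The exact functor
$G\mapsto Ge$ defines a morphism $\rho$ from $\mathcal N$ to the stack of sheaves
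on $M$.

Let $E$ be a family of sheaves on $M$ over a scheme $S$ of finite type. By
adjunction, the pullback of $\rho$ to $S$ parameterises flat quotients $G$ of
$\tilde E$ for which the surjection $E\to Ge$ is an isomorphism. It is thus an
open and closed subscheme of a relative Quot scheme.

Over $s\in S$ the kernel $J$ of such a quotient lies in
$N_s=\mathcal Hom_\R(\bar\R,\tilde E_s)$. The $\tilde E_s$ and the $N_s$ form
bounded families, and $N_s$ has dimension at most $1$. So the multiplicity of $J$
in dimension one is bounded, and $\chi(J)\leq h^0(N_s)$ is bounded above. It
follows that $\chi(G)$ is bounded below, and that for each of its values there are
finitely many Hilbert polynomials. If $\bar\R$ has finite support then also
$\chi(J)\geq0$, and there are finitely many in all. Pullback along $\rho$
therefore defines a $K(\operatorname{St}/\C)$-linear map from $\RH(\OO_M)$ to
$\RH(\R)$ or its completion, which preserves regular elements in each degree.

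Suppose $G\in\mathcal N$ and $E'\subset Ge$ is a subsheaf. There is exactly one
submodule $G'\subset G$ with $G'\in\mathcal N$ and $G'e=E'$, namely $G'=E'\R$, and
then $G/G'\in\mathcal N$. So the natural morphism from the stack of short exact
sequences in $\mathcal N$ to the stack of pairs $(G,E'\subset Ge)$ is an
equivalence on $\C$-points. Since geometric bijections preserve classes,
$\rho^*(a*b)=\rho^*(a)*\rho^*(b)$. Clearly $\rho^*(1)=1$. Being linear, $\rho^*$
also respects commutators divided by $\LL-1$, and the result follows.
\end{proof}

\section{Proofs of Theorems \ref{limit} and \ref{cdv}}

We first need to know that Behrend functions vary constructibly.

\begin{lemma}\label{family}
Let $\M\to T$ be as in Proposition \ref{special}. There is a locally
constructible function on $\M$ whose restriction to $\M_t$ is the Behrend function
of $\M_t$ for very general $t$.
\end{lemma}

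\begin{proof}
The stack $\M$ is covered by countably many open substacks
$[Q/\operatorname{GL}(V)]$ with $Q$ of finite type, so it is enough to treat one
such scheme $Q$. The function we construct will be invariant on very general
fibres, hence on all but finitely many, and we may set it to zero on the rest.

The Behrend function is defined algebraically over any algebraically closed field
of characteristic zero \cite[\S4.1]{JS}. Let $\Bbbk$ be an algebraic closure of
$\C(T)$. The Behrend function of $Q_\Bbbk$ is Galois invariant, so spreads out to
a constructible function $\nu$ on $Q$. The curve $T$, the scheme $Q$ and the level
sets of $\nu$ are all defined over a countable algebraically closed subfield
$k\subset\C$. A point $t$ not defined over $k$ gives an embedding
$k(T_k)\to\C$, and this extends to an isomorphism $\Bbbk\to\C$. The resulting
identification of $Q_\Bbbk$ with $Q_t$ respects both $\nu$ and the Behrend
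function.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

Take $\R=\OO_{\mathcal X}$. Over $T\setminus\{0\}$ the Chern character is a
locally constant function $\M\to\Gamma$. Put
$w(E)=\lambda(E)\,x^{\operatorname{ch}(E)}$ there, where $\lambda$ is $1$ or the
function of Lemma \ref{family}, and extend by zero. By Theorem \ref{known} and
Proposition \ref{special}, $\Psi w$ is a weight. Let $I=I_{\Psi w}$ be the map of
Lemma \ref{integrate}.

In the situation of (a), the function $t\mapsto\int_{Z_t}w$ is constructible on
$T$, and by (N2) its generic value is $\int_{Z_0}\Psi w$. This proves (a).

In the situation of (b), choose a connected open neighbourhood of $E$ which is
smooth over $T$. The complement of its special fibre is still connected. So $w$
takes the constant value $\sigma^dx^\alpha$ on its very general fibres, and (b)
follows from (N1) and (N2).

For a constant family we can take $w$ to be pulled back from $\M_0$, and then
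$\Psi w$ is the weight of Theorem \ref{known}. \qed

\subsection{Proof of Theorem \ref{cdv}}

There is a projective crepant birational morphism $\pi\colon Y\to M$ with $Y$
terminal and $\QQ$-factorial \cite[\S6.3]{KM}. No crepant divisor is centred at a
compound Du Val point \cite[\S5.3]{KM}, so the fibres of $\pi$ have dimension at
most $1$. The singularities are rational, so $\mathbf R\pi_*\OO_Y=\OO_M$. Hence
$Y$ is Calabi-Yau, and by duality $H^2(\OO_Y)=H^2(\OO_M)=0$.

Namikawa and Steenbrink \cite{NS} proved that a $\QQ$-factorial Calabi-Yau
threefold with terminal singularities is smoothable. Since $H^2(\OO_Y)=0$, line
bundles extend to deformations of $Y$. So for a sufficiently ample embedding, the
Hilbert point of $Y$ lies in the closure of the locus of smooth threefolds. This
gives a flat projective family $\mathcal Y\to T$ with $Y_0=Y$ and the other fibres
smooth. We shrink $T$ freely from now on. Because $H^1(\OO_Y)=0$, the other fibres
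are Calabi-Yau. After a base change we can assume that the monodromy on
$\Gamma=\Gamma(Y_t)$ is trivial.

Embed $M\subset\PP^N$ so that $\OO_M(1)$ has no higher cohomology. After an
\'etale base change, $\pi^*\OO_M(1)$ and its sections extend to $\mathcal Y$. Thus
$\pi$ extends to a morphism
\[f\colon\mathcal Y\to\PP^N\times T\]
with fibres of dimension at most $1$. For a vector bundle $W$ on $\mathcal Y$ the
sheaf $R^1f_*W$ commutes with restriction to fibres over $T$, and if it vanishes
then so does $f_*W$ commute with restriction. In particular we can assume that
$R^1f_*\OO_{\mathcal Y}=0$.

We now apply Van den Bergh's results \cite[Propositions 3.2.7, 3.3.1 and
3.3.2]{VdB} to the Stein factorization of $f$. There is a vector bundle
$\mathcal P=\OO_{\mathcal Y}\oplus\mathcal P'$ which is relatively globally
generated, has relatively ample determinant, and satisfies
$R^1f_*\mathcal P^\vee=0$. Any bundle with these properties is a relative tilting
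bundle, and they are inherited by the restrictions $\mathcal P_t$. So if we put
\[\R=f_*\lEnd(\mathcal P),\]
then $\R$ is flat over $T$, its fibres are $\R_t=f_{t*}\lEnd(\mathcal P_t)$, and
the functors $\mathbf Rf_{t*}(\mathcal P_t^\vee\otimes-)$ are equivalences from
$D^b\operatorname{Coh}(Y_t)$ to the bounded derived categories of $\R_t$-modules.

Let $\M\to T$ be the stack of modules. For $t\neq0$ the equivalence identifies
$\R_t$-modules with the heart of a bounded t-structure. It commutes with base
change, so it identifies $\M_t$ with an open substack of the stack of complexes on
$Y_t$. As in the previous proof, Theorem \ref{known}, Lemma \ref{family} and
Proposition \ref{special} give a weight $\Psi w$ on $\M_0$, and a Poisson
homomorphism
\[I_{\Psi w}\colon\Hsc(\R_0)\to\Z_\sigma[\Gamma].\]
It is graded if we give $x^\alpha$ the degree
$\chi(\operatorname{ch}\mathcal P_t,\alpha)$, and so extends to the completions.

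Let $e\in H^0(\R_0)$ be the projection onto the summand $\OO_Y$. Then
$e\R_0e=\OO_M$. Since $\pi$ is an isomorphism over the smooth locus of $M$, the
quotient $\R_0/\R_0e\R_0$ is supported on the singular locus. Proposition
\ref{corner} applies, and we set $I=I_{\Psi w}\circ\rho^*$ and $X=Y_t$.

Let $L$ be a line bundle on $M$. The module
$\tilde L=L\otimes\pi_*\mathcal P_0^\vee$ is torsion-free on $M$, so has no
non-zero submodule annihilated by $e$. Thus $\rho^*[L]=[\tilde L]$. Moreover
$\tilde L$ is locally projective with endomorphism sheaf $\OO_M$. As
$H^1(\OO_M)=H^2(\OO_M)=0$, the morphism $\M\to T$ is smooth of relative dimension
$-1$ at $\tilde L$. The argument for Theorem \ref{limit}(b) gives
$I[L]=\sigma x^\alpha$. \qed

\section{Proofs of Theorems \ref{converse} and \ref{naive}}

For sheaves $E$ and $F$ on $M$ put
\[\omega(E,F)=\hom(E,F)-\ext^1(E,F)+\ext^1(F,E)-\hom(F,E).\]
The function $x^{\operatorname{cl}(E)}$ is a weight exactly when $\omega$ is the
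pullback of the skew form by $\operatorname{cl}$. This is Joyce's condition
\cite[\S6.6]{Jo}. On a smooth variety of dimension at most $1$ we have
$\omega(E,F)=\chi(E,F)-\chi(F,E)$. On a smooth threefold with trivial canonical
bundle we have $\omega=\chi$. This proves existence in Theorem \ref{converse}.

For the converse, let $I$ be an integration map whose target has rank at most $r$.
Fix an ample line bundle $L$, and put $p(l)=\chi(L^l)$. We write tensor products
with line bundles by juxtaposition. The following is immediate from
\eqref{bracket}.

\begin{lemma}\label{rank}
Suppose $E_i$ and $F_j$ are sheaves on which $I$ is non-zero, and that
$\Ext^1(E_i,F_j)=\Ext^1(F_j,E_i)=0$ for all $i,j$. Then the matrix
\[a_{ij}=\hom(E_i,F_j)-\hom(F_j,E_i)
=\frac{\{I[E_i],I[F_j]\}}{I[E_i]\cdot I[F_j]}\]
has rank at most $r$. \qed
\end{lemma}

\subsection{Line bundles}

\begin{lemma}\label{odd}
Let $M$ be a projective scheme with $H^0(L^{-l})=H^1(L^{-l})=0$ for $l\gg0$. If
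$I$ is non-zero on all powers of $L$, then the polynomial $p$ is odd.
\end{lemma}

\begin{proof}
For $k\gg0$ take $E_i=L^{2ik}$ and $F_j=L^{(2j+1)k}$, and put
$l_{ij}=(2j-2i+1)k$. Then $a_{ij}=p(l_{ij})$ for $j\geq i$, and
$a_{ij}=-p(-l_{ij})$ for $j<i$. The matrix $p(-l_{ij})$ has rank at most
$\dim M+1$. So the triangular matrix $a_{ij}+p(-l_{ij})$ has rank bounded
independently of its size. Its diagonal entry $p(k)+p(-k)$ must therefore vanish.
\end{proof}

For a hypersurface of degree $d$ in $\PP^4$ the lemma applies, and the coefficient
of $l^2$ in $p$ is $d(5-d)/4$. On the other hand every quintic is a limit of smooth
ones and has $H^2(\OO_M)=0$. This proves Corollary \ref{quintic}.

Until the end of Section \ref{three}, $M$ is smooth of dimension $n\geq2$ and $I$
is non-degenerate. Line bundles are smooth points of $\M$, so $p$ is odd. By
Riemann-Roch,
\begin{equation}\label{numerical}
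n\text{ is odd},\qquad K_M\cdot L^{n-1}=0,\qquad\chi(\OO_M)=0 .
\end{equation}

\subsection{Dimension at least four}

We shall use the standard fact that a moduli scheme or stack is smooth at any
point where some family over a smooth base has surjective Kodaira-Spencer map.

\begin{lemma}\label{ci}
Suppose $n\geq3$ and $a\gg0$. Let $Z$ be the intersection of general divisors
$D_1\in|L^a|$ and $D_2\in|L^{2a}|$. Then the Hilbert scheme is smooth at $Z$. If
$n\geq4$, then $\M$ is smooth at $\OO_Z$.
\end{lemma}

\begin{proof}
Near $D_i$ the Hilbert scheme is a projective bundle over the Picard scheme, and
so is smooth. The family of intersections has Kodaira-Spencer map
\[\bigoplus_iH^0(\OO_{D_i}(D_i))\longrightarrow\bigoplus_iH^0(\OO_Z(D_i))=H^0(N_Z).\]
This is surjective provided $H^1(D_1,L^{-a})=H^1(D_2,L^a)=0$. These vanishings
follow from those of $H^1(L^{\pm a})$, $H^2(L^{-a})$ and $H^2(L^{-2a})$ on $M$.

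There is an exact sequence
\[0\to H^1(\OO_Z)\to\Ext^1(\OO_Z,\OO_Z)\to H^0(N_Z).\]
If $n\geq4$ then $H^1(\OO_M)\to H^1(\OO_Z)$ is onto by the Lefschetz theorem.
Twisting the above family by $\Pic^0(M)$ then proves the second claim.
\end{proof}

Suppose $n\geq4$. For $k\gg0$ take
\[E_i=L^{2ik},\qquad F_j=L^{(2j+1)k}|_Z.\]
These are smooth points of $\M$. We have $\Hom(F_j,E_i)=\Ext^1(F_j,E_i)=0$ because
$Z$ has codimension $2$, and $\Ext^1(E_i,F_j)=0$ because $Z$ is smooth of dimension
at least $2$. But $\hom(E_i,F_j)$ is non-zero exactly when $j\geq i$. This
contradicts Lemma \ref{rank}, and so $n=3$.

\subsection{Dimension three}\label{three}

Suppose that $K=K_M$ is not trivial. We shall find a smooth point of $\M$ on which
$I$ vanishes. By \eqref{numerical} we have $h^3(\OO_M)=h^0(K)=0$, and then
$h^1(\OO_M)=1+h^2(\OO_M)>0$. Choose a non-trivial $\eta_0\in\Pic^0(M)$.

Let $C=Z$ be the smooth curve of Lemma \ref{ci}, of genus $g$. For $a\gg0$ the
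Koszul complex shows that $K|_C$ and $\eta_0|_C$ have no sections. They are thus
non-trivial of degree $0$. The theta divisor in $\Pic^{g-1}(C)$ is irreducible and
is preserved by no non-trivial translation. So a general point $\Lambda$ of it
satisfies
\[h^0(\Lambda)=1,\qquad H^*(\Lambda K)=0,\qquad H^*(\Lambda\eta_0)=0 .\]
For $c\gg0$ let $W=L^{-c}\oplus L^{-2c}$, and choose a surjection $W\to\Lambda$.
Using also the section of $\Lambda$, define
\[E=\ker(W\to\Lambda),\qquad G=\ker(W\oplus\OO_M\to\Lambda).\]

\begin{lemma}\label{smoothG}
The stack $\M$ is smooth at $G$.
\end{lemma}

\begin{proof}
Let $B$ parameterise the following data near the given ones: a curve $C'$, an
effective divisor $\Sigma$ of degree $g-1$ on it, line bundles $W_1,W_2,W_3$ on
$M$, and maps from $W_1$ and $W_2$ to $\Lambda'=W_3|_{C'}(\Sigma)$. By Lemma
\ref{ci}, and because $c\gg0$, the scheme $B$ is smooth. It carries the family of
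kernels of the maps $W_1\oplus W_2\oplus W_3\to\Lambda'$.

Put $W'=W\oplus\OO_M$. Every first-order deformation of the surjection
$W'\to\Lambda$ comes from $B$. Indeed there is no $\Ext^1$ between distinct
summands of $W'$, so its deformation splits. The deformation of $\Lambda$ is
locally cyclic, so is a line bundle on a deformation of $C$. The third component of
the map then vanishes on a relative effective divisor.

Finally $\Ext^2(\Lambda,W')=H^1(W'^\vee\otimes\Lambda K)^*=0$. Thus the image of
any class of $\Ext^1(G,G)$ in $\Ext^1(G,W')$ comes from $\Ext^1(W',W')$. This says
that every first-order deformation of $G$ extends to one of the inclusion
$G\subset W'$. So the Kodaira-Spencer map of $B$ is surjective.
\end{proof}

Let $\eta\in\Pic^0(M)$. Kodaira vanishing and Serre duality give
\begin{gather*}
\Hom(\OO_M,E\eta)=0,\qquad\Ext^1(\OO_M,E\eta)=H^0(\Lambda\eta),\\
\hom(E\eta,\OO_M)=\chi(W^\vee),\qquad\Ext^1(E\eta,\OO_M)=H^1(\Lambda K\eta)^* .
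\end{gather*}
The first $\Ext^1$ group vanishes at $\eta_0$, and the second at $\OO_M$. So both
vanish for general $\eta$. For $\eta=\OO_M$ the first is one-dimensional, and the
non-split extension is $G$. Hence for general $\eta_1,\dots,\eta_{r+2}$, formula
\eqref{bracket} reads
\[\{I[E\eta_i],I[\eta_j]\}=\chi(W^\vee)\cdot I[E\eta_i]\cdot I[\eta_j]
+\delta_{ij}\,I[G\eta_i].\]
The matrix on the left has rank at most $r$, and the first term on the right has
rank at most $1$. Therefore $I[G\eta_i]=0$ for some $i$. By Lemma \ref{smoothG}
this contradicts non-degeneracy, and Theorem \ref{converse} is proved. \qed

\subsection{Proof of Theorem \ref{naive}}

The smooth case follows from what we have just proved. Suppose that $M$ has a
singular point with local ring $(R,\mathfrak m,k)$, and that a suitable class map
exists. The skyscraper sheaves $\OO_q$ form a connected family, so
$\omega(F,\OO_q)$ is independent of $q$. Taking $q$ general we see that
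$\omega(F,k)$ is twice the rank of $F$ if $M$ is a curve, and is the rank of $F$
otherwise. In particular $\omega(R,k)=\omega(\mathfrak m,k)$.

For a fractional ideal $N$ one has $\Ext^1(k,N)=(N:\mathfrak m)/N$. Since
$\mathfrak m$ is not principal, $(R:\mathfrak m)=(\mathfrak m:\mathfrak m)$.
Writing $b_i=\ext^i(k,k)$ we obtain
\[\omega(R,k)=1+\ext^1(k,R),\qquad
\omega(\mathfrak m,k)=b_1-b_2+1+\ext^1(k,R).\]
Thus $b_1=b_2$. But $b_1\geq2$ is the embedding dimension, and
$b_2=\binom{b_1}{2}+s$, where $s\geq1$ is the minimal number of defining equations
\cite[\S2.3]{BH}. So $b_1=2$ and $s=1$, and $R$ is a plane curve singularity.

Let $\mu$ be its multiplicity and $\tilde R$ its normalization. The ideal
$\mathfrak m\tilde R$ is principal of colength $\mu$, so
$\hom(\tilde R,k)=\ext^1(k,\tilde R)=\mu$. The minimal resolution of $\tilde R$ is
given by a matrix factorization \cite{Ei}, so $\ext^1(\tilde R,k)=\mu$ too. Hence
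$2=\omega(\tilde R,k)=\mu$.

Conversely let $M$ be a curve with only double points. It is Gorenstein. Writing
$r_E$ for the rank of $E$, put
\begin{gather*}
\chi_0(E,F)=r_E\,\chi(F)-r_F\,\chi(E)+r_Er_F\,\chi(\OO_M),\\
\delta(E,F)=\hom(E,F)-\ext^1(E,F)-\chi_0(E,F).
\end{gather*}
It suffices to show that $\delta$ is symmetric, for then
$\omega(E,F)=2r_E\chi(F)-2r_F\chi(E)$. By Riemann-Roch and duality, $\delta$
vanishes when either argument has finite projective dimension.

Consider a sequence $0\to A'\to A\to A''\to0$ in which either $A'$ is locally free,
or $A''$ has finite support in the smooth locus. We have $\Ext^2=H^0(\lExt^2)$ on
$M$. The sheaf $\lExt^2$ vanishes at smooth points, and whenever one argument is
locally free, and $\lExt^1$ vanishes when its first argument is locally free. It
follows that in both long exact sequences the connecting map from $\Ext^1$ to
$\Ext^2$ is zero. So $\delta$ is additive on such sequences in each variable. Thus
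it is unchanged when an argument is extended by a locally free subsheaf, or
modified at smooth points.

Given $E$, choose classes in $\Ext^1(E,L^l)$, for $l\gg0$, which generate
$\lExt^1(E,L^l)$. The corresponding extension $A$ of $E$ by copies of $L^l$ has
$\lExt^1(A,\OO_M)=0$, so is torsion-free. We may therefore assume that $E$ and $F$
are torsion-free.

On torsion-free sheaves, duality is an exact anti-equivalence with
$\chi_0(E,F)=\chi_0(F^\vee,E^\vee)$. Hence $\delta(E,F)=\delta(F^\vee,E^\vee)$. By
Bass \cite[\S7]{Ba}, a torsion-free module over a double point is a direct sum of
rings lying between $R$ and $\tilde R$. These rings are Gorenstein, so are
self-dual as $R$-modules. Thus $E$ and $E^\vee$ are isomorphic at each singular
point, hence over the semi-local ring of the singular points. They therefore differ
only by modifications at smooth points. The same holds for $F$, and so
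$\delta(F^\vee,E^\vee)=\delta(F,E)$. \qed

\appendix
\section{Specialization of constructible functions}

We recall the standard facts used above; see \cite{Ve,Sc}. Let $X$ be a scheme of
finite type over $T$, and $\phi$ a constructible function on $X$ with values in an
abelian group. For $x\in X_0$ set
\[\Psi\phi(x)=\int_{X_t\cap B_\epsilon(x)}\phi,\qquad0<|t|\ll\epsilon\ll1,\]
where $B_\epsilon(x)$ is a closed ball in a local embedding. This is the operation
induced by the nearby cycle functor on stalkwise Euler characteristics, and
$\Psi\phi$ is a constructible function on $X_0$.

\begin{itemize}
\item[(N1)] If $\phi$ vanishes on very general fibres then $\Psi\phi=0$. Indeed the
image in $T$ of the set where $\phi\neq0$ is constructible and countable, so is
finite. For $X=T$, the value $\Psi\phi$ is the generic value of $\phi$.

\item[(N2)] The operator $\Psi$ commutes with proper pushforward and smooth
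pullback. In particular it is defined for locally constructible functions on
stacks locally of finite type over $T$.

\item[(N3)] For functions $\phi_i$ on $X_i$ and a biadditive map $b$, one has
\[\Psi\big(b(\phi_1,\phi_2)\big)=b(\Psi\phi_1,\Psi\phi_2)\]
on the special fibre of $X_1\times_TX_2$. By linearity this reduces to products of
integer-valued functions, where it is the K\"unneth formula for nearby cycles
\cite[Chapter 1]{Sc}.

\item[(N4)] Suppose $\C^*$ acts on an affine scheme $X$ over $T$, with fixed locus
$X^0$, and $\phi$ is invariant. Then $\Psi\phi$ and $\Psi(\phi|_{X^0})$ agree at
fixed points. To see this, embed $X$ equivariantly in a representation and use a
ball invariant under the circle. In each level set of $\phi$ the non-fixed points
then have Euler characteristic zero.
\end{itemize}

\end{document}
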